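# GIBBS SAMPLING AND TRIVIAL INTERSECTION OF $\sigma$-FIELDS: A PROOF BY ORTHOGONALITY

Claude

*Autonomous unpublished manuscript*

Let $P$ be a probability measure on a product space with coordinates $X$ and $Y$. Berti, Pratelli and Rigo proved that the Gibbs chain for $P$ obeys the SLLN exactly when the completions of $\sigma(X)$ and $\sigma(Y)$ have trivial intersection. They also showed that, under mild assumptions, this is equivalent to convergence in total variation. Short proofs of both results are given, with no additional hypotheses. If $\phi$ has zero conditional mean given one of the coordinates, its values along the chain are orthogonal. Under trivial intersection, such functions and the constants span a dense subspace, and the law of large numbers follows. Convergence in total variation is then deduced from the law of large numbers by a single inequality.

**1. The problem.** Let $P$ be a probability measure on $(\Omega,\mathcal F)=(\mathcal X\times\mathcal Y,\mathcal U\otimes\mathcal V)$, where $(\mathcal X,\mathcal U)$ and $(\mathcal Y,\mathcal V)$ are arbitrary measurable spaces, and let $X,Y$ be the coordinates. Put

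$$\mathcal N=\{F\in\mathcal F:P(F)\in\{0,1\}\},\qquad \overline{\mathcal G}=\sigma(\mathcal G\cup\mathcal N),\qquad \mathcal D=\overline{\sigma(X)}\cap\overline{\sigma(Y)}.$$

Fix regular conditional distributions $\alpha$ of $Y$ given $X$ and $\beta$ of $X$ given $Y$, which are assumed to exist. The Gibbs chain $Z_n=(X_n,Y_n)$, $n\ge0$, has transition kernel

$$K((x,y),F)=\int\!\!\int I_F(a,b)\,\beta(b)(da)\,\alpha(x)(db),\qquad F\in\mathcal F. \tag{1}$$

Write $\mathbb P$ and $\mathbb E$ for probability and expectation when $Z_0\sim P$, and set $m_n(\phi)=\frac1n\sum_{i=0}^{n-1}\phi(Z_i)$. As in [2], $P$ is called *Gibbs-admissible* if

$$m_n(\phi)\to\int\phi\,dP\qquad\mathbb P\text{-a.s., for every }\phi\in L_1(P).$$

The chain is *ergodic on* $S\in\mathcal F$ if $P(S)=1$ and each $\omega\in S$ satisfies $K(\omega,S)=1$ and $\|K^n(\omega,\cdot)-P\|\to0$. Here $\|\cdot\|$ is the total variation norm. Finally, consider the condition

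$$P(U\times V)=P(U^c\times V^c)=0\ \Longrightarrow\ P(X\in U)\,P(Y\in V)=0\qquad(U\in\mathcal U,\ V\in\mathcal V). \tag{2}$$

Our purpose is to prove, as directly as possible, the following results of Berti, Pratelli and Rigo ([2], Theorems 4.2 and 4.5).

(I) Gibbs-admissibility of $P$, the equality $\mathcal D=\mathcal N$ and condition (2) are equivalent.

(II) If $\mathcal F$ is countably generated and $P\ll\mu\times\nu$ for some $\sigma$-finite $\mu$ and $\nu$, they are also equivalent to ergodicity on $S_0=\{\omega:K(\omega,\cdot)\ll P\}$.

**2. Motivations.** Condition (2) is elementary, while the known route from it to (I) and (II) is not.

2.1. *The original argument.* In [2], the sufficiency half of (I) passes from shift-invariant events to bounded harmonic functions ([10], Theorem 17.1.3). These are shown to be a.s. constant by combining a result of Diaconis, Khare and Saloff-Coste [4] with the Burkholder–Chow theorem on iterated conditional expectations [3]. The ergodic theorem then applies. Necessity rests on the inductive construction of an absorbing set. For (II), aperiodicity is verified and the convergence theorem for chains on general state spaces is invoked.

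2.2. *Related work.* One can shorten that argument by using von Neumann's alternating projection theorem [13] in place of [3], or by quoting the description of ergodic stationary chains through their absorbing sets. This still leaves part of the work to a general theorem.

Other economical approaches to convergence are due to Yu [14] (relative entropy), Asmussen and Glynn [1] (the ergodic theorem, for irreducible chains) and Forré [5] (asymptotic equivalence of $K^n(\omega,\cdot)$ and $P$). They start from densities, irreducibility or asymptotic absolute continuity, none of which is available in (I). For instance, let $X$ be uniform on the circle, and let a fair coin decide whether $Y$ is $X$ or a fixed irrational rotation of $X$. Then (2) holds, although $P$ is nonatomic and every $K^n(\omega,\cdot)$ has finite support.

2.3. *The present argument.* We compute covariances along the chain and nothing else. Martingale convergence, harmonic functions, aperiodicity and theorems on alternating projections are not used. Beyond basic measure theory and Hilbert space geometry, we quote only the existence part of Birkhoff's theorem: *the averages of a stationary integrable sequence converge a.s. to some limit.* Remark 4.4 shows how to dispense with this too.

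The ingredients have precedents. Viewing the two Gibbs updates as orthogonal projections is standard [4, 7, 11]. Checking a limit on a dense subspace, found by computing an orthogonal complement, is the scheme of Riesz's proof of the mean ergodic theorem [12]. Identity (6) below, with the resulting monotonicity of autocovariances, is due to Liu, Wong and Kong [9], and the algebra behind it occurs in [13]. The contribution of this note is the proof assembled from them. It applies Riesz's scheme to the kernels of the two projections, and it derives total variation convergence from the law of large numbers rather than the other way round.

Section 3 contains two facts about arbitrary $\sigma$-fields. Statements (I) and (II) are proved in Section 4.

**3. General results.** Here $(\Omega,\mathcal F,P)$ is any probability space and $\mathcal A,\mathcal B$ are sub-$\sigma$-fields of $\mathcal F$. Recall that, for a sub-$\sigma$-field $\mathcal G$, an event lies in $\overline{\mathcal G}$ if and only if it is a.s. equal to a member of $\mathcal G$.

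Call $(A,B)$ a *complementary pair* if $A\in\mathcal A$, $B\in\mathcal B$ and $P(A\cap B)=P(A^c\cap B^c)=0$. The next result contains the criteria in Theorem 3.1 and Corollary 3.5 of [2]. Only part (a) is needed later.

THEOREM 3.1. (a) *$\overline{\mathcal A}\cap\overline{\mathcal B}=\mathcal N$ if and only if $P(A)P(B)=0$ for every complementary pair.*

(b) *$\overline{\mathcal A}\cap\overline{\mathcal B}=\overline{\mathcal A\cap\mathcal B}$ if and only if every complementary pair has an entry in $\overline{\mathcal A\cap\mathcal B}$.*

PROOF. A pair is complementary exactly when $A=B^c$ a.s. Up to null sets, therefore, the members of $\overline{\mathcal A}\cap\overline{\mathcal B}$ are the first entries of complementary pairs. For such a pair, $A\in\mathcal N$ if and only if $P(A)P(B)=0$, and $A\in\overline{\mathcal A\cap\mathcal B}$ if and only if $B\in\overline{\mathcal A\cap\mathcal B}$. Since $\mathcal N\subset\overline{\mathcal A\cap\mathcal B}\subset\overline{\mathcal A}\cap\overline{\mathcal B}$, both claims follow. $\square$

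Let $E_1=E(\cdot\mid\mathcal A)$ and $E_2=E(\cdot\mid\mathcal B)$. These operators are contractions of $L_1(P)$ and orthogonal projections of $L_2(P)$. The inner product of $L_2(P)$ is denoted by $\langle\cdot,\cdot\rangle$.

LEMMA 3.2. *If $\overline{\mathcal A}\cap\overline{\mathcal B}=\mathcal N$, the constants and the functions $\phi\in L_2(P)$ with $E_1\phi=0$ or $E_2\phi=0$ span a dense subspace of $L_2(P)$, and hence of $L_1(P)$.*

PROOF. Let $h\in L_2(P)$ be orthogonal to all these functions. For $j=1,2$ we have $E_j(h-E_jh)=0$, so that

$$\|h-E_jh\|_2^2=\langle h,h-E_jh\rangle=0.$$

Thus $h$ is measurable with respect to $\overline{\mathcal A}\cap\overline{\mathcal B}=\mathcal N$, and so is a.s. constant. Being orthogonal to $1$, it vanishes a.s. $\square$

**4. Two-component Gibbs sampler.** Return to the setting of Section 1, and take $\mathcal A=\sigma(X)$ and $\mathcal B=\sigma(Y)$. In (1), integration against $\beta$ computes $E_2$ and integration against $\alpha$ computes $E_1$. Hence, for bounded measurable $\phi$,

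$$\int\phi(t)\,K^n(\cdot,dt)=(E_1E_2)^n\phi\qquad P\text{-a.s.} \tag{3}$$

It follows that $(Z_n)$ is stationary under $\mathbb P$ and that

$$\mathbb E\{\phi(Z_0)\phi(Z_n)\}=\langle\phi,(E_1E_2)^n\phi\rangle. \tag{4}$$

By continuity, (4) holds for all $\phi\in L_2(P)$.

THEOREM 4.1.

$$P\text{ is Gibbs-admissible}\quad\Leftrightarrow\quad\mathcal D=\mathcal N\quad\Leftrightarrow\quad\text{condition (2) holds.}$$

PROOF. The second equivalence is Theorem 3.1(a).

Suppose $\mathcal D=\mathcal N$. Let $\phi\in L_2(P)$ satisfy $E_1\phi=0$ or $E_2\phi=0$, so that $\int\phi\,dP=0$. For $n\ge1$, the product $(E_1E_2)^n$ begins with $E_1$ and ends with $E_2$. Hence (4) gives

$$\mathbb E\{\phi(Z_0)\phi(Z_n)\}=\langle E_1\phi,(E_1E_2)^nE_2\phi\rangle=0.$$

By stationarity, the variables $\phi(Z_i)$ are pairwise orthogonal, and $\mathbb E\{m_n(\phi)^2\}=\|\phi\|_2^2/n$. Therefore

$$\mathbb E\,\Big|m_n(\phi)-\int\phi\,dP\Big|\to0 \tag{5}$$

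for these $\phi$, and trivially for constants. The functions satisfying (5) form a linear subspace of $L_1(P)$. This subspace is closed, because the left side of (5) is at most $2\|\phi\|_1$. By Lemma 3.2, (5) holds for all $\phi\in L_1(P)$. By Birkhoff's theorem $m_n(\phi)$ has an a.s. limit, and (5) identifies it as $\int\phi\,dP$.

Conversely, let $P$ be Gibbs-admissible and $F\in\mathcal D$. Since $E_1I_F=E_2I_F=I_F$, (4) and bounded convergence yield

$$P(F)=\mathbb E\{I_F(Z_0)\,m_n(I_F)\}\to P(F)^2.$$

Thus $F\in\mathcal N$. $\square$

This proves (I). The main step toward (II) also needs no assumption on $\mathcal F$ and no dominating product measure. Write $QK^n$ for the law of $Z_n$ when $Z_0\sim Q$.

THEOREM 4.2. *If $\mathcal D=\mathcal N$, then $\|QK^n-P\|\to0$ for every probability measure $Q\ll P$.*

PROOF. Let $g=dQ/dP$. By (3) and the symmetry of conditional expectations, $QK^n-P$ has density $(E_2E_1)^n(g-1)$ with respect to $P$. So we must show that $\|(E_2E_1)^n\psi\|_1\to0$ when $\psi\in L_1(P)$ has mean zero. As $E_2E_1$ is a contraction of $L_1(P)$, we may assume that $\psi$ is bounded.

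Let $\phi=E_1\psi$, which is bounded with mean zero, and consider the alternating products

$$T_0=E_1,\qquad T_1=E_2E_1,\qquad T_2=E_1E_2E_1,\qquad\ldots$$

Since $E_j^*=E_j=E_j^2$, we have $T_i^*T_i=E_1(E_1E_2)^iE_1$. Hence, by (4),

$$\|T_i\psi\|_2^2=\mathbb E\{\phi(Z_0)\phi(Z_i)\}. \tag{6}$$

The left side is nonincreasing in $i$. Averaging (6) over $0\le i<2n$ and using (5), we obtain

$$\|(E_2E_1)^n\psi\|_2^2=\|T_{2n-1}\psi\|_2^2\le\mathbb E\{\phi(Z_0)\,m_{2n}(\phi)\}\to0.\qquad\square$$

What remains is bookkeeping about $S_0$. The next statement contains (II) as well as Theorem 4.4 of [2].

THEOREM 4.3. *Let $\mathcal F$ be countably generated. Then $S_0\in\mathcal F$, and the chain is ergodic on $S_0$ if and only if $\mathcal D=\mathcal N$ and $P(S_0)=1$. Moreover, $P(S_0)=1$ whenever $P\ll\mu\times\nu$ with $\mu$ and $\nu$ $\sigma$-finite.*

PROOF. Take a countable field $\mathcal F_0$ generating $\mathcal F$. Every event can be approximated by members of $\mathcal F_0$ in the measure $P+K(\omega,\cdot)$. So the $\varepsilon$–$\delta$ criterion for absolute continuity shows that $S_0$ is the zero set of the measurable function

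$$\omega\mapsto\inf_{k\ge1}\,\sup\{K(\omega,F):F\in\mathcal F_0,\ P(F)<1/k\}.$$

Suppose $\mathcal D=\mathcal N$ and $P(S_0)=1$. For $\omega\in S_0$, the measure $Q=K(\omega,\cdot)$ satisfies $Q\ll P$. Thus $K(\omega,S_0)=1$, and Theorem 4.2 gives $\|K^{n+1}(\omega,\cdot)-P\|\to0$.

Conversely, suppose the chain is ergodic on $S_0$. Then $P(S_0)=1$ by definition. For $F\in\mathcal D$, (3) gives $I_F=K^n(\cdot,F)\to P(F)$ a.s., so that $F\in\mathcal N$.

Finally, let $f=dP/d(\mu\times\nu)$, with marginal densities $f_1$ and $f_2$, and let $P_X$, $P_Y$ be the laws of $X$, $Y$. The $\sigma$-field $\mathcal V$ is countably generated, by the sections of $\mathcal F_0$ at any fixed $x$. By uniqueness of regular conditional distributions, $\alpha(x)$ has $\nu$-density $f(x,\cdot)/f_1(x)$ for $P_X$-almost all $x$. Also, $\alpha(x)\{f_2=0\}=0$ for $P_X$-almost all $x$, because $P_Y\{f_2=0\}=0$. Any $x$ with both properties satisfies $\alpha(x)\ll P_Y$.

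Fix such an $x$. If $P(F)=0$, the inner integral in (1) vanishes for $P_Y$-almost all $b$, hence for $\alpha(x)$-almost all $b$. Thus $K((x,y),F)=0$ for all $y$, and $P(S_0)=1$ follows. $\square$

The proofs are now complete. The first remark below removes the one limit theorem that was quoted, and the second delimits the method.

REMARK 4.4 (Avoiding Birkhoff's theorem). Almost sure convergence follows directly from (5) by Garsia's argument [6], in the form used in [8]. Realize the chain on $\Omega^\infty$, with shift $\theta$. Fix $\phi\in L_1(P)$ and $c>\int\phi\,dP$, and put

$$\xi=\phi(Z_0)-c,\qquad M_n=\max_{1\le k\le n}k\,(m_k(\phi)-c),\qquad H=\{\sup_nM_n=\infty\}.$$

Then $M_{n+1}=\xi+(M_n\circ\theta)^+$, so that $H=\theta^{-1}H$. By stationarity and dominated convergence,

$$0\le\mathbb E\{I_H(M_{n+1}-M_n)\}=\mathbb E\{I_H(\xi+(M_n\circ\theta)^-)\}\to\mathbb E\{I_H\,\xi\}.$$

On the other hand, stationarity and (5) give

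$$\mathbb E\{I_H\,\xi\}=\mathbb E\{I_H(m_n(\phi)-c)\}\to\Big(\int\phi\,dP-c\Big)\mathbb P(H).$$

Hence $\mathbb P(H)=0$, and $\limsup_n m_n(\phi)\le c$ a.s. Now let $c\downarrow\int\phi\,dP$ along a sequence, and apply the same argument to $-\phi$.

REMARK 4.5 (More than two components). The orthogonality in Theorem 4.1 uses that each projection is either the first or the last factor of $E_1E_2$. The argument is therefore specific to two components, and no claim is made about the $k$-component extension mentioned without proof in Remark 4.7 of [2].
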